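\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Pow}{\mathcal P}
\newcommand{\ck}{\mathfrak c}
\newcommand{\nk}{\mathfrak n}
\newcommand{\sm}{\setminus}
\newcommand{\zfc}{\textsf{ZFC}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Numerosities with the subset property]
{Numerosities with the subset property\\ for all sets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

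\begin{abstract}
We prove in \zfc\ that all sets of real numbers can be given finitely additive
``numerosities'' that make the whole greater than the part, refine the
ordering by cardinality, and have the \emph{subset property}: a smaller set is
always equinumerous to a proper subset of a larger one. This settles the
additive form of the problem of extending the subset property to uncountable
sets, for every set of cardinality at most the continuum. No assumption on
cardinal arithmetic or on the existence of special ultrafilters is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Cantor's comparison of sets has the property that, of any two sets, one has the
size of a subset of the other. The theory of numerosities, begun by V.~Benci
and M.~Di Nasso \cite{bd}, aims to keep this property together with Euclid's
principle that the whole is greater than the part. In the axiomatization of
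A.~Blass, M.~Di Nasso and M.~Forti \cite{qsu}, the order and the addition of
sizes are governed by two requirements on an equivalence relation $\approx$:
\begin{itemize}
\item[\textsf{(E1)}] $A\approx B$ if and only if $A\sm B\approx B\sm A$;
\item[\textsf{(E2)}] exactly one of the following holds: $A\approx B$;
$A\approx B'$ for some $B'\subsetneq B$; $B\approx A'$ for some
$A'\subsetneq A$.
\end{itemize}
Two further axioms, \textsf{(E3)} and \textsf{(E4)}, concern Cartesian products.

An additive, linearly ordered notion of size that obeys Euclid's principle is
easily obtained from a fine ultrafilter. The difficulty lies in the demand of
\textsf{(E2)} that every smaller size be attained by a \emph{subset} of the
larger set. This is the \emph{subset property}. For countable sets it was
obtained from selective ultrafilters in \cite{bd} and from quasi-selective
ultrafilters in \cite{qsu}. Such ultrafilters are P-points, so their existence
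is not provable in \zfc\ \cite{wi}, and \cite{qsu} closes by asking for notions
of equinumerosity that need \zfc\ alone. Over the real line, Di Nasso and Forti
\cite{df} obtained the subset property for \emph{countable} point sets,
assuming $\mathbf{cov}(\mathcal B)=\ck<\aleph_\omega$. Forti \cite{fo}
describes its extension to uncountable sets as the main open question of the
area. The papers \cite{df2,fo} treat a weaker property for sets of arbitrary
cardinality, namely that the difference of two sizes is the size of some set.
In \cite[\S3.1]{df2} it is left open whether even that property is compatible
with the \emph{weak Hume principle}, according to which sets of smaller
cardinality have smaller numerosity.

We show that the subset property and the weak Hume principle can be had
together, in \zfc, for all subsets of the continuum.

\begin{main}
Let $L$ be a set of cardinality at most $\ck$. There are a linearly ordered
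abelian group $G$, containing $\Z$ as a convex subgroup, and a map
$\nk:\Pow(L)\to G$ such that:
\begin{enumerate}
\item $\nk(A\cup B)=\nk(A)+\nk(B)$ for disjoint $A,B$, $\nk(A)=|A|$ for
finite $A$, and $\nk(A)>0$ for nonempty $A$;
\item if $|A|<|B|$, then $\nk(A)<\nk(B)$;
\item if $0\le g\le\nk(B)$, then $g=\nk(C)$ for some $C\subseteq B$.
\end{enumerate}
\end{main}

In particular \textsf{(E1)} and \textsf{(E2)} can be satisfied on all sets of
tuples of reals. The continuum may be arbitrarily large, and uncountable sets
of singular cardinality are included. The theorem is about order and addition:
we do not prove the product axioms \textsf{(E3)} and \textsf{(E4)}.

The natural way to get (3) is a transfinite recursion in which each step adds a
subset of $B$ that splits all the subsets considered so far, and is therefore
free to take any size. In \zfc\ such a set need not exist, because reaping
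families may be small. So we first arrange all sets in a chain of ideals,
representing orders of magnitude, such that the required splitting is possible
\emph{within each order of magnitude}, and every set has enough subsets of each
lower order. Only then do we assign sizes.

Section~\ref{sep} constructs families of ultrafilters with a strong separation
property; it uses the independent functions of Engelking and Kar\l owicz
\cite{ek} and Kunen's technique of independent families and matrices
\cite{ku1,ku2}. Section~\ref{norms} divides $\Pow(L)$ into levels by means of a
hierarchy of submeasures. In Section~\ref{chain} each level is refined to a
chain of ideals, and in Section~\ref{level} it is given a measure.
Section~\ref{num} combines these measures into the numerosity function, and
Section~\ref{final} lists the questions that remain. Our reference for standard
set theory is \cite{je}.

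\section{Separated ultrafilters}\label{sep}

In this section $\theta$ is an infinite regular cardinal.

\begin{definition}
A \emph{block sequence} is a sequence $w=\langle w_i\mid i<\theta\rangle$ of
nonempty bounded subsets of $\theta$ such that $w_i$ lies entirely below
$w_{i'}$ whenever $i<i'$. Given an ultrafilter $p$ on $\theta$, a set
$Y\subseteq\theta$ is \emph{negligible} for $(w,p)$ if
\[
\lim\nolimits_p\frac{|Y\cap w_i|}{|w_i|}=0\quad(\theta=\omega),\qquad\qquad
\{i\mid Y\cap w_i=\emptyset\}\in p\quad(\theta>\omega).
\]
\end{definition}

\begin{thm}\label{separate}
There is a function $h:\theta\to\omega$ with the following property. For every
family $\langle w^\alpha\mid\alpha\in A\rangle$ of block sequences with
$|A|\le2^\theta$, there are a well-ordering of $A$ and uniform ultrafilters
$p_\alpha$ on $\theta$, with $\lim_{p_\alpha}h=\infty$, such that:
\begin{itemize}
\item[$(*)$] whenever $\alpha^*\in A$ and $T$ is a countable set of elements
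$\le\alpha^*$, there are pairwise disjoint sets $Y_\alpha\subseteq\theta$
$(\alpha\in T)$ such that $\theta\sm Y_\alpha$ is $\alpha$-negligible for
$\alpha\in T$, and $\bigcup_{\alpha\in T}Y_\alpha$ is $\beta$-negligible for all
$\beta\le\alpha^*$ outside $T$.
\end{itemize}
Here ``$\alpha$-negligible'' refers to $(w^\alpha,p_\alpha)$.
\end{thm}

\begin{proof}
Both cases use the following observation. Suppose that certain subsets of
$\theta$ are called \emph{cylinders}, and let $\F$ be maximal among the filters
all of whose members meet every cylinder. Call a set \emph{null} if its
complement is in $\F$. Then no cylinder is null, and \emph{every non-null set
contains a cylinder up to a null set}, since otherwise its complement could be
added to $\F$.

\smallskip
\emph{The case $\theta=\omega$.} Put $h(i)=i$ and well-order $A$ in type at most
$\ck$. Identify the indices $i$ with the pairs $(l,\varphi)$, where $l<\omega$
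and $\varphi$ maps binary strings of length $l$ to binary strings of length
$l$. For $x,y\in2^\omega$ put
\[
Z(x,y)=\{(l,\varphi)\mid\varphi(x{\restriction}l)=y{\restriction}l\}.
\]
For fixed $x$ these sets are almost disjoint. The cylinders are the finite
intersections of sets $Z(x,y)$ with distinct $x$'s. They are infinite, so we
can take $\F$ as above containing the cofinite sets.

We treat the pairs $(\alpha^*,T)$ in a recursion of length at most $\ck$. For
each $\alpha$ we build a family $\F_\alpha$ of non-null sets, closed under
finite intersections, starting with $\{\omega\}$. Each stage adds only countably
many generators to it, so it has size $<\ck$ at every stage. In the end
$p_\alpha$ is any ultrafilter extending $\F\cup\F_\alpha$. Two moves are
available.

(M1) \emph{Given $\alpha$, there is $x$ such that any one of the sets $Z(x,y)$
can be added to $\F_\alpha$.} Indeed, each member of $\F_\alpha$ contains a
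cylinder up to a null set, and we choose an $x$ occurring in none of these
cylinders.

(M2) \emph{Given almost disjoint sets $W_y$ $(y\in2^\omega)$ and fewer than
$\ck$ indices $\beta$, we can choose $y$ and enlarge the $\F_\beta$ so that
$W_y$ will be $\beta$-negligible for all these $\beta$.} Indeed, extend
$\F\cup\F_\beta$ to an ultrafilter $q$. The finitely additive probability
$W\mapsto\lim_q|W\cap w^\beta_i|/|w^\beta_i|$ vanishes on finite sets, hence on
all but countably many $W_y$. Choose a $y$ that works for every $\beta$, and
add to $\F_\beta$ the sets $\{i\mid|W_y\cap w^\beta_i|<|w^\beta_i|/m\}$ for
$m\ge1$.

Now let $\alpha_0,\alpha_1,\dots$ list $T$ without repetitions. For
$n=0,1,\dots$ in turn, choose $x$ by (M1) for $\alpha_n$. By (M2) choose $y$ so
that $U_n=\bigcup\{w_i^{\alpha_n}\mid i\in Z(x,y)\}$ becomes
$\alpha_k$-negligible for all $k\ne n$, and add $Z(x,y)$ to $\F_{\alpha_n}$. The
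sets $V_n=U_n\sm\bigcup_{k<n}U_k$ are disjoint, and $\omega\sm V_n$ will be
$\alpha_n$-negligible.

Next choose a new $x_n$ by (M1) for each $\alpha_n$, and put
\[
Y_{n,y}=V_n\cap\bigcup\{w_i^{\alpha_n}\mid i=(l,\varphi)\in Z(x_n,y),\ l\ge n\}.
\]
If $y{\restriction}m\ne y'{\restriction}m$, then $Y_{n,y}\cap Y_{n,y'}$ is
finite for all $n$ and empty for $n\ge m$. So the sets $W_y=\bigcup_nY_{n,y}$
are almost disjoint. Apply (M2) to them, for all $\beta\le\alpha^*$ outside $T$.
For the resulting $y$, add $Z(x_n,y)$ to $\F_{\alpha_n}$ and put
$Y_{\alpha_n}=Y_{n,y}$. This secures $(*)$ for $(\alpha^*,T)$.

\smallskip
\emph{The case $\theta>\omega$.} By \cite{ek} there are $2^\theta$ functions
$\theta\to\omega$ such that any finitely many of them take any prescribed values
at some point. Composing them with a map $\theta\to\theta$ whose fibres are all
stationary, we may assume that this happens on a stationary set. Let $h$ be one
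of these functions. The cylinders are the sets obtained by prescribing the values
of finitely many of the others. Take $\F$ as above, containing the clubs and the
sets $\{h>n\}$. Two cylinders are disjoint or intersect in a cylinder, and every
disjoint family of cylinders is countable, by the $\Delta$-system lemma.

Let $\langle f_\lambda\mid\lambda<\chi\rangle$ be a sequence of functions
$\theta\to\theta$ that is strictly increasing modulo $\F$ and has no strict upper
bound modulo $\F$. Countably many functions have a pointwise bound, so
$\cf\chi>\omega$. We claim that there is a cylinder $P$ such that
\begin{equation}\label{scale}
\text{for every $g:\theta\to\theta$ there is $\lambda$ such that
$P\cap\{g>f_\lambda\}$ is null.}
\end{equation}
Call a cylinder $Q$ \emph{bounded} if, for some $g$, all the sets
$Q\cap\{f_\lambda\ge g\}$ are null. Suppose that every cylinder contains a
bounded one. Take a maximal disjoint family of bounded cylinders, and let $g$ be
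the supremum of their countably many bounds. Then no set $\{f_\lambda\ge g\}$
contains a cylinder up to a null set. So all these sets are null, contrary to the
choice of the sequence.

Hence some cylinder $P$ contains no bounded cylinder. Given $g$, every
subcylinder of $P$ has a subcylinder on which $g\le f_\lambda$ modulo $\F$ for
some $\lambda$. Take a maximal disjoint family of such cylinders inside $P$. Any
index above the countably many corresponding $\lambda$'s satisfies
\eqref{scale}.

For $\alpha\in A$, apply \eqref{scale} to $g(i)=\sup w^\alpha_i+1$ to get
$\lambda(\alpha)$. Well-order $A$ so that $\lambda(\alpha)$ is nondecreasing. To
the pairs $(\alpha^*,T)$ assign distinct functions $c_{\alpha^*,T}$ of our
family, other than $h$ and those defining $P$, and fix injections
$e_T:T\to\omega\sm\{0\}$. Let $p_\alpha$ extend $\F\cup\{P\}$ and contain, for
each pair, the set on which $c_{\alpha^*,T}$ has value $e_T(\alpha)$ if
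$\alpha\in T$, and value $0$ otherwise.

Given $(\alpha^*,T)$, let $f=f_{\lambda(\alpha^*)}$ and let $C$ be the club of
ordinals closed under $f$. The intervals $[i,f(i))$ for $i\in C$ are pairwise
disjoint. Put
\[
Y_\alpha=\bigcup\{[i,f(i))\mid i\in C,\ c_{\alpha^*,T}(i)=e_T(\alpha)\}.
\]
For every $\beta\le\alpha^*$, $p_\beta$-almost all $i$ satisfy $i\in C$ and
$w^\beta_i\subseteq[i,f(i))$. So $(*)$ holds.
\end{proof}

\section{A hierarchy of norms}\label{norms}

The Main Theorem is trivial for finite $L$, so from now on $L$ is an infinite
cardinal, $L\le\ck$. A \emph{norm} is a monotone, subadditive function
$\Pow(L)\to[0,\infty]$ vanishing at $\emptyset$. Measures are finitely additive.

A \emph{$\theta$-node} is a limit ordinal $\delta\le L$ of cofinality $\theta$.
For each node fix a continuous, strictly increasing, cofinal sequence
$\langle\delta_i\mid i<\theta\rangle$ with $\delta_0=0$. The intervals
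$b^\delta_i=[\delta_i,\delta_{i+1})$ are the \emph{blocks} of $\delta$. The sets
$D\cap[\zeta,\delta)$ with $\zeta<\delta$ are the \emph{tails} of $D$ at
$\delta$. Since $\delta_i$ has cofinality $<\theta$ for limit $i$,
\begin{equation}\label{oneblock}
\text{if $\delta'<\delta$ are $\theta$-nodes, then a final segment of $\delta'$
lies in one block of $\delta$.}
\end{equation}

\begin{definition}
For $\xi\le L+1$ we define a regular cardinal $\theta_\xi$, norms
$\sigma^\xi_i$ $(i<\theta_\xi)$, and a norm $\nu_\xi$, by recursion:
\begin{itemize}
\item $\theta_0=\omega$ and $\sigma^0_i(D)=2^{-i}|D|$, which is $\infty$ for
infinite $D$;
\item $\theta_{\eta+1}=\theta_\eta$ and $\sigma^{\eta+1}_i=\nu_\eta$;
\item for limit $\xi$, $\theta_\xi=\cf\xi$ and $\sigma^\xi_i=\nu_{\xi_i}$, where
$\langle\xi_i\mid i<\theta_\xi\rangle$ is a fixed strictly increasing sequence
cofinal in $\xi$.
\end{itemize}
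With $\delta$ ranging over the $\theta_\xi$-nodes, put
\[
\nu^\delta_\xi(D)=\limsup_{i<\theta_\xi}\sigma^\xi_i(D\cap b^\delta_i),\qquad
\nu_\xi(D)=\sup_\delta\nu^\delta_\xi(D),
\]
with $\sup\emptyset=0$. Let $J_\xi$ be the ideal of all $D$ such that
$\nu_\xi^\delta(D)<\infty$ for every $\delta$. Let $J_{<0}$ be the ideal of
finite sets, and $J_{<\xi}=\bigcup_{\eta<\xi}J_\eta$ for $\xi>0$. Finally put
$\kappa_\xi=|\omega+\xi|$ and $\tau_\xi=2^{\kappa_\xi}$.
\end{definition}

When $\xi$ is understood, a $\theta_\xi$-node is \emph{active} for $D$ if no tail
of $D$ at that node is in $J_{<\xi}$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\sigma^\xi_i(D)<\infty$, then $D\in J_{<\xi}$.
\item If $D\in J_{<\xi}$, then $\nu_\xi(D)=0$. So the ideals $J_\xi$ increase.
\item A set in $J_\xi$ has fewer than $\theta_\xi$ active nodes.
\item Every set of order type $<\xi$ is in $J_\xi$. There is an ordinal
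$o(\xi)<\kappa_\xi^+$ such that every set in $J_\xi$ has order type $<o(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate from the definitions.

(2) We use induction on $\xi$. Suppose $\nu_\xi(D)>0$. If $\xi=0$, then $D$ is
infinite. If $\xi$ is a limit, then $\nu_{\xi_i}(D)>0$ for unboundedly many $i$,
so $D\notin J_{<\xi}$. If $\xi=\eta+1$, then at some node $\delta$ we have
$\nu_\eta(D\cap b_i^\delta)>0$ for unboundedly many $i$. These sets are outside
$J_{<\eta}$, so $\sigma^\eta_i(D\cap b^\delta_i)=\infty$ by (1). Hence
$D\notin J_\eta=J_{<\xi}$.

(3) Otherwise let $\delta$ be the supremum of the first $\theta_\xi$ active
nodes. By \eqref{oneblock}, $D\cap b^\delta_i\notin J_{<\xi}$ for unboundedly
many $i$. Then $\nu^\delta_\xi(D)=\infty$ by (1).

(4) An immediate induction shows that $\nu_\xi(D)>0$ implies that $D$ has order
type at least $\xi$. For the second assertion, choose inductively
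$o<\kappa_\xi^+$ such that all sets in $J_{<\xi}$ have order type $<o$. A set of
order type at least $o\cdot\theta_\xi\cdot\theta_\xi$ has $\theta_\xi$ active
nodes, namely the suprema of its consecutive segments of type
$o\cdot\theta_\xi$. Now apply (3).
\end{proof}

In particular $J_{L+1}=\Pow(L)$, and
$|J_\xi|\le\ck^{\kappa_\xi}=\tau_\xi$.

\begin{definition}
A \emph{$\tau$-colouring} of a set $B$ is a family
$\langle X_j\mid j<\tau\rangle$ of subsets of $B$; the indices $j$ are the
\emph{colours}. A \emph{pattern} of length $m$ is an intersection of $m$ sets,
each of the form $X_j$ or $B\sm X_j$, with distinct colours. A finite measure
$\mu$ on $\Pow(B)$ is \emph{fair} if every pattern of length $m$ has measure
$2^{-m}\mu(B)$. The colouring is \emph{fair for a norm $\rho$} if, for all
$D\subseteq B$,
\[
\rho(D)=\sup\{\mu(D)\mid\mu\text{ is fair and }\mu\le\rho\}.
\]
In this case every pattern of length $m$ has norm $2^{-m}\rho(B)$.
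\end{definition}

\begin{lemma}\label{walsh}
Let $\mu$ be a fair measure and let $D\subseteq B$.
\begin{enumerate}
\item There is a countable set $F$ of colours such that
$\mu(D\cap P\cap Q)=2^{-m}\mu(D\cap P)$ whenever $P,Q$ are patterns with
disjoint sets of colours, and $Q$ has length $m$ and no colour in $F$.
\item If $\mu(D)>0$, then for each $m$ there is a finite set $F_m$ of colours
such that $\mu(D\cap Q)>0$ for every pattern $Q$ of length at most $m$ with no
colour in $F_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Walsh functions $\prod_{j\in U}(2\cdot1_{X_j}-1)$, for finite $U$, are
orthogonal and have equal $L^2$-norms. Let $a_U$ be their integrals over $D$.
Then $\sum a_U^2<\infty$ by Bessel's inequality. If $Q$ is a pattern with set of
colours $H$, then
\[
\mu(D\cap Q)=2^{-|H|}\sum_{U\subseteq H}\pm a_U,
\]
where $a_\emptyset=\mu(D)$ has the sign $+$. For (1), let $F$ be the union of the
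sets $U$ with $a_U\ne0$. For (2), let $F_m$ be the union of those with
$|a_U|\ge2^{-m}\mu(D)$.
\end{proof}

For $\xi>0$ write $\sigma^\xi_k=\nu_{\eta(k)}$. We fix maps
$r_k:\tau_\xi\to\tau_{\eta(k)}$ such that distinct colours have distinct images
for all large $k$. For successor $\xi$ take the identity. For limit $\xi$,
identify $\tau_\zeta$ with $\Pow(\omega+\zeta)$ and take
$x\mapsto x\cap(\omega+\xi_k)$.

\begin{lemma}\label{fair}
\begin{enumerate}
\item Let $u_i$ $(i<\theta_\xi)$ be disjoint sets, and put
$\rho_i(D)=c_i\,\sigma^\xi_{k(i)}(D\cap u_i)$, where $0<c_i\le1$ and
$k(i)\ge i$. If $E\subseteq\bigcup_iu_i$ and $\sup_i\rho_i(E)<\infty$, then $E$
has a $\tau_\xi$-colouring that is fair for $\lim_p\rho_i$, for every uniform
ultrafilter $p$ on $\theta_\xi$.
\item Every $B\in J_\xi$ has a $\tau_\xi$-colouring that is fair for $\nu_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements by induction on $\xi$. Put $E_i=E\cap u_i$.

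(1) Let $\xi=0$. Whenever $|E_i|\ge4$, let $l$ be greatest with
$2^{2^l}\le|E_i|^{1/2}$. Label the points of $E_i$ by the functions from binary
strings of length $l$ to $\{0,1\}$, so that the label classes differ in size by
at most one. For $x\in2^\omega$, let $X_x$ consist of the points whose label
sends $x{\restriction}l$ to $1$. Here $\mu=\lim_p\rho_i$ is itself a measure. If
$\mu(E)>0$, then $|E_i|\to\infty$ along $p$. For $p$-almost all $i$, a given
pattern of length $m$ then has $2^{-m}|E_i|+O(|E_i|^{1/2})$ points in $E_i$. So
$\mu$ is fair.

Let $\xi>0$. By induction, each $E_i$ has a colouring $\langle X^i_j\rangle$ that
is fair for $\nu_{\eta(k(i))}$. Put $X_j=\bigcup_iX^i_{r_{k(i)}(j)}$. Given
$D\subseteq E$ and $\varepsilon>0$, choose fair measures $\mu_i\le\rho_i$ on
$E_i$ with $\mu_i(D\cap E_i)\ge\rho_i(D)-\varepsilon$. Their $p$-limit is a fair
measure below $\lim_p\rho_i$ whose value at $D$ is at least
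$\lim_p\rho_i(D)-\varepsilon$.

(2) By Lemma~\ref{basic}(2), $\nu_\xi^\delta(B)>0$ only at active nodes, and
there are fewer than $\theta_\xi$ of these. So the active nodes below a given one
are bounded in it, and we can choose pairwise disjoint tails of $B$ at the active
nodes. We may assume that on each tail the numbers
$\sigma_i^\xi(B\cap b^\delta_i)$ are bounded. Colour each tail by (1), with
$u_i=b_i^\delta$, and take the unions of the sets of the same colour. This works
because $\nu_\xi^\delta$ is the supremum of the corresponding limits along
uniform ultrafilters.
\end{proof}

\begin{lemma}\label{trim}
If $1\le R\le\sigma^\xi_i(B)$, with $R$ finite, then
$R\le\sigma^\xi_i(B')\le2R$ for some $B'\subseteq B$.
\end{lemma}

\begin{proof}
This is clear for $\xi=0$. We prove it for the norms $\nu_\eta$ by induction. If
$\nu_\eta(B)$ is finite, take a pattern of suitable length in a fair colouring.
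Otherwise choose $\delta$ with $\nu^\delta_\eta(B)>R$. For unboundedly many $i$
pick a subset of $B\cap b_i^\delta$ whose $\sigma^\eta_i$-norm lies in $[R,2R]$.
Their union $B'$ has $\nu_\eta^\delta(B')\in[R,2R]$. At every other node its norm
is $0$, by \eqref{oneblock} and Lemma~\ref{basic}(1),(2).
\end{proof}

The next proposition will ensure that a set above level $\xi$ has arbitrarily
large subsets of level $\xi$.

\begin{prop}\label{cofinal}
Let $B\notin J_\xi$, and let $\D\subseteq J_\xi$ have size $<\tau_\xi$. Then some
$C\subseteq B$ in $J_\xi$ satisfies $\nu_\xi(C\sm D)>0$ for all $D\in\D$.
\end{prop}

\begin{proof}
Choose $\delta$ with $\nu_\xi^\delta(B)=\infty$. Choose $h:\theta_\xi\to\omega$
and a uniform ultrafilter $p$ with $\lim_ph=\infty$, taking $h(i)=i$ if $\xi=0$.
By Lemma~\ref{trim} there are a strictly increasing $k$ and sets
$B_i\subseteq B\cap b^\delta_{k(i)}$ with
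$2^{h(i)+1}\le\sigma^\xi_{k(i)}(B_i)\le2^{h(i)+2}$.

If $\xi=0$, we may take $|B_i|=2^{k(i)+i+1}$. Cut $B_i$ into $2^i$ equal parts,
indexed by the binary strings of length $i$. For $j\in2^\omega$ let $C_j$ be the
union of the parts indexed by the strings $j{\restriction}i$, and let $\mu_i$ be
$\sigma^0_{k(i)}$ restricted to $B_i$.

If $\xi>0$, take a fair colouring of $B_i$ with colours indexed by
$\tau_{\eta(k(i))}\times\omega$, and a fair measure $\mu_i\le\sigma^\xi_{k(i)}$
with $\mu_i(B_i)\ge2^{h(i)}$. For $j<\tau_\xi$ put
\[
C_j=\bigcup_i\Big(B_i\cap\bigcap_{n<h(i)}X^i_{(r_{k(i)}(j),n)}\Big).
\]

In both cases $\sigma^\xi_{k(i)}(C_j\cap B_i)\le4$, so $C_j\in J_\xi$. The
possibly infinite measure $\mu(D)=\lim_p\mu_i(D\cap B_i)$ satisfies
$\mu\le\nu_\xi^\delta$, $\mu(C_j)\ge1$, and $\mu(C_j\cap C_{j'})=0$ for
$j\ne j'$. Each $D\in J_\xi$ has finite $\mu$-measure, so $\nu_\xi(C_j\sm D)=0$
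for only finitely many $j$. Hence some $C_j$ is as required.
\end{proof}

\section{A construction of a chain of ideals}\label{chain}

In this section and the next we fix $\xi$, and write $\theta=\theta_\xi$ and
$\tau=\tau_\xi$. We consider the three ideals
\[
J^-=J_{<\xi}\ \subseteq\ J^0=\{D\mid\nu_\xi(D)=0\}\ \subseteq\ J=J_\xi.
\]
Lemmas~\ref{walsh} and~\ref{fair} provide splitting sets for $J/J^0$. Our task
here is to deal with $J^0/J^-$. Let $h$ be the function given for $\theta$ by
Theorem~\ref{separate}.

\begin{definition}
A \emph{probe} consists of a $\theta$-node $\delta$ and sets
$u_i\subseteq\delta$ $(i<\theta)$ such that the sets
$w_i=\{k\mid u_i\cap b^\delta_k\ne\emptyset\}$ form a block sequence, and the
following holds.
\begin{enumerate}
\item[(a)] If $\xi=0$, then $u_i$ has $2^i$ points, lying in distinct blocks.
We put $\|D\|_i=\sigma^0_i(D\cap u_i)$.
\item[(b)] If $\xi=\eta+1$, then $u_i$ is a block $b^\delta_{k(i)}$. We put
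$\|D\|_i=2^{-h(i)}\sigma^\eta_{k(i)}(D\cap u_i)$.
\item[(c)] If $\xi$ is a limit, then $u_i$ is a union of consecutive blocks with
indices $>i$, and is a single block when $\theta=\omega$. We put
$\|D\|_i=\sigma^\xi_i(D\cap u_i)$.
\end{enumerate}
A set $E\subseteq\bigcup_iu_i$ is \emph{bounded} for the probe if $\|E\|_i\le2$
for all $i$.
\end{definition}

There are at most $\ck^\theta=2^\theta$ probes. Let $A$ index a list in which
each probe occurs $\aleph_1$ times, and apply Theorem~\ref{separate} to the
corresponding block sequences. For $\alpha\in A$, with node $\delta_\alpha$, put
\[
\|D\|_\alpha=\lim\nolimits_{p_\alpha}\|D\|_i,\qquad
[Y]_\alpha=\bigcup_{k\in Y}b_k^{\delta_\alpha}\quad(Y\subseteq\theta).
\]
Then $\|D\|_\alpha$ can be computed from any tail of $D$ at $\delta_\alpha$, and
$\|[Y]_\alpha\|_\alpha=0$ whenever $Y$ is $\alpha$-negligible.

\begin{lemma}\label{probes}
\begin{enumerate}
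\item Each norm $\|\cdot\|_\alpha$ vanishes on $J^-$.
\item If $E$ is bounded for $\alpha$, then each $E\cap u_i$ is in $J^-$, the set
$E$ is in $J^0$, and $E$ has a $\tau$-colouring that is fair for
$\|\cdot\|_\alpha$.
\item If $D\notin J^-$, then for some probe there is a bounded $E\subseteq D$
with $\|E\|_i\ge1$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D\in J^-$. In case (a), $D$ is finite. In case (b), the numbers
$\sigma^\eta_k(D\cap b^\delta_k)$ are eventually bounded, while
$\lim_{p_\alpha}h=\infty$. In case (c), $\nu_{\xi_i}(D)=0$ for large $i$.

(2) The first and third assertions follow from Lemma~\ref{basic}(1) and
Lemma~\ref{fair}(1), applied to $\eta$ in case (b). By \eqref{oneblock}, the node
$\delta$ of the probe is the only one that can be active for $E$. In case (a),
$E$ has at most one point in each block of $\delta$. In cases (b) and (c), we
have $\sigma_k^\xi(E\cap b^\delta_k)=0$ for all $k$ by Lemma~\ref{basic}(1),(2);
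in (c) this uses $k>i$ for $k\in w_i$. So $\nu_\xi(E)=0$.

(3) In case (a), use the supremum of the first $\omega$ elements of $D$. In case
(b), use a node with $\nu_\eta^\delta(D)=\infty$, and Lemma~\ref{trim}.

In case (c), let $\delta$ be least with $D\cap\delta\notin J^-$. Then no tail of
$D$ at $\delta$ is in $J^-$. Given $\eta<\xi$ and $\zeta<\delta$, we have
$\nu_{\eta+2}(D\cap[\zeta,\delta))>0$. So the intersection of this tail with some
block of some node $\le\delta$ has positive $\nu_{\eta+1}$-norm. By
Lemma~\ref{basic}(2),
\begin{equation}\label{spread}
D\cap[\zeta,\zeta')\notin J_\eta\quad\text{for some }\zeta'<\delta.
\end{equation}
In particular the least $\delta(\eta)$ with $D\cap\delta(\eta)\notin J_\eta$ is
below $\delta$. These ordinals are nondecreasing in $\eta$, and they are cofinal
in $\delta$ by the minimality of $\delta$. Hence $\delta$ is a $\theta$-node. By
\eqref{spread} we can choose the $u_i$ recursively so that
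$\nu_{\xi_i}(D\cap u_i)=\infty$. When $\theta=\omega$, a single block suffices by
subadditivity. Now apply Lemma~\ref{trim}.
\end{proof}

For each $\alpha\in A$ choose a maximal family $\mathcal E_\alpha$ of sets that
are bounded for $\alpha$, have positive $\|\cdot\|_\alpha$-norm, and have pairwise
intersections of norm $0$. A \emph{cell} is a pair $s=(\alpha,E)$ with
$E\in\mathcal E_\alpha$. The set $S$ of cells has size at most $\tau$.
Well-order it so that the first coordinate is nondecreasing. For $s=(\alpha,E)$
put
\[
E_s=E,\qquad\|D\|_s=\|D\cap E\|_\alpha,
\]
and fix a colouring $\langle X^s_j\mid j<\tau\rangle$ of $E$ that is fair for
this norm. Write $S(D)=\{s\mid\|D\|_s>0\}$, and let $S_\gamma(D)$ be the set of
its elements below the cell $\gamma$. By Lemma~\ref{probes}(3), the maximality of
the $\mathcal E_\alpha$, and the repetition of the probes,
\begin{equation}\label{many}
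S(D)\text{ is uncountable whenever }D\notin J^-.
\end{equation}

The separation of the ultrafilters allows us to prescribe a set on countably many
cells while avoiding all other cells below a given bound.

\begin{lemma}\label{glue}
Let $D\in J$ and $\gamma\in S$. Let $T\subseteq S_\gamma(D)$ be countable, and
let $D_s\subseteq D\cap E_s$ for $s\in T$. Then there is $C\subseteq D$ with
$\|C\bigtriangleup D_s\|_s=0$ for all $s\in T$. If
$\sum_{s\in T}\|D_s\|_s<\infty$, then moreover $S_\gamma(C)\subseteq T$.
\end{lemma}

\begin{proof}
Let $T'$ be the set of first coordinates of cells in $T$. Fix $\alpha\in T'$.
List the cells of $T$ with first coordinate $\alpha$ as
$(\alpha,E_0),(\alpha,E_1),\dots$, with corresponding sets $D_0,D_1,\dots$. Let
$C_\alpha$ be the union of the sets
\[
\Big(D_t\sm\bigcup_{t'<t}E_{t'}\Big)\cap u_i,\qquad\text{where }\ t\le h(i)\
\text{ and }\ \|D_t\|_i\le\|D_t\|_\alpha+2^{-t}.
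\]
For fixed $t$, these conditions hold for $p_\alpha$-almost all $i$. Also
$C_\alpha\cap E_t\subseteq D_t\cup\bigcup_{t'<t}(E_{t'}\cap E_t)$. Hence
$\|(C_\alpha\bigtriangleup D_t)\cap E_t\|_\alpha=0$. If $E\in\mathcal E_\alpha$ is
not in the list, then for every $m$
\[
\|C_\alpha\cap E\|_\alpha\le\sum_{t>m}(\|D_t\|_\alpha+2^{-t}),
\]
so this norm is $0$ under the summability assumption. Note also that $C_\alpha$
meets each block of $\delta_\alpha$ in a set of $J^-$, being contained there in
finitely many bounded sets.

The nodes $\delta_\alpha$, for $\alpha\in T'$, are active for $D$, so there are
fewer than $\theta$ of them. Choose pairwise disjoint final segments
$R_\delta=[\zeta_\delta,\delta)$ of these nodes. Let $\alpha^*$ be the first
coordinate of $\gamma$, take sets $Y_\alpha$ as in $(*)$ for $(\alpha^*,T')$, and
put
\[
C=\bigcup_{\alpha\in T'}\big(C_\alpha\cap[Y_\alpha]_\alpha\cap
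R_{\delta_\alpha}\big).
\]
It suffices to show that $\|C\bigtriangleup C_\beta\|_\beta=0$ for all
$\beta\le\alpha^*$, where $C_\beta=\emptyset$ for $\beta\notin T'$. We group the
terms of $C$ according to their nodes.

The terms with $\delta_\alpha=\delta_\beta$ and $\alpha\ne\beta$ lie in
$[Y]_\beta$ for a single $\beta$-negligible set $Y$. If $\beta\in T'$, then the
term with $\alpha=\beta$ differs from $C_\beta$ by a set of norm $0$. The terms
with $\delta_\alpha<\delta_\beta$ have a union bounded below $\delta_\beta$,
because fewer than $\theta$ nodes are involved.

Finally, at most one segment $R_\delta$ with $\delta>\delta_\beta$ has points
below $\delta_\beta$. By \eqref{oneblock}, a final segment of $\delta_\beta$ lies
in one block of this $\delta$, and the index of that block belongs to at most one
$Y_\alpha$. So the terms with $\delta_\alpha>\delta_\beta$ have a union whose tail
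at $\delta_\beta$ is in $J^-$, and this union has $\|\cdot\|_\beta$-norm $0$.
\end{proof}

We can now define the chain of ideals. Call a set of cells \emph{thin} if its
order type is less than $\omega^2$. Finite unions of thin sets are thin. To each
colour $j<\tau$ assign a cell $\gamma_j$ and a thin set $T_j$ of cells below
$\gamma_j$, in such a way that every possible pair $(\gamma_j,T_j)$ is assigned to
$\tau$ colours. This can be done because $|S|^{\aleph_0}\le\tau$. A colour is
\emph{idle} if $T_j=\emptyset$. For a finite set $H$ of colours and a cell $s$,
put
\[
H^s=\bigcup\{X^s_j\mid j\in H,\ s\in T_j\}.
\]
Deleting the idle colours from $H$ does not change the sets $H^s$.

\begin{definition}
Let $\gamma\in S$. A finite set $H$ of colours is \emph{$\gamma$-admissible} if
$\gamma_j>\gamma$ for all $j\in H$. A set $D$ is \emph{$\gamma$-covered on}
$T\subseteq S$ if, for some $\gamma$-admissible $H$, we have
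$\|D\sm H^s\|_s=0$ for all $s\in T$. Let $I_\gamma$ be the ideal of those
$D\in J^0$ that are $\gamma$-covered on $\{s\mid s<\gamma\}$.
\end{definition}

The ideals $I_\gamma$ decrease as $\gamma$ increases, and they all contain
$J^-$. If $D\in I_\gamma$, then $S_\gamma(D)$ is thin. So by \eqref{many} every
$D\in J^0\sm J^-$ has an \emph{index}
\[
\iota(D)=\min\{\gamma\mid D\notin I_\gamma\},
\]
and $S_{\iota(D)}(D)$ has order type at most $\omega^2$. For $D\in J^-$ put
$\iota(D)=\infty$. Then $\iota(D\cup D')=\min\{\iota(D),\iota(D')\}$. A larger
index will mean a lower order of magnitude.

\begin{lemma}\label{support}
Suppose that $D$ is not $\gamma$-covered on $T$. Then there is a countable set
$F$ of colours with the following property. For every $\gamma$-admissible $H$
there is $s\in T$ such that $\|(D\sm H^s)\cap Q\|_s>0$ for every pattern $Q$ of
$\langle X^s_j\rangle$ with no colour in $F\cup H$.
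\end{lemma}

\begin{proof}
For each $\gamma$-admissible $H_0$ choose $s\in T$ and a fair measure
$\mu\le\|\cdot\|_s$ on $E_s$ that gives positive measure to
$(D\cap E_s)\sm H_0^s$. Let $F(H_0)$ be the countable set given by
Lemma~\ref{walsh}(1) for $\mu$ and $D\cap E_s$. Take a countable $F$ that
contains $F(H_0)$ for every $\gamma$-admissible $H_0\subseteq F$.

Given $H$, use the $s$ and $\mu$ chosen for $H_0=H\cap F$. The set
$(D\sm H^s)\cap Q$ is obtained from $(D\cap E_s)\sm H_0^s$ by intersecting with a
pattern whose colours are outside $F$. So its $\mu$-measure is positive.
\end{proof}

\begin{prop}\label{generic}
Let $B\in J^0\sm J^-$, let $\gamma\ge\iota(B)$ be a cell, and let
$\D\subseteq J^0$ have size $<\tau$. Then there is $C\subseteq B$ with
$\iota(C)=\gamma$ such that, for all $D\in\D$:
\begin{enumerate}
\item[$(i)$] if $\iota(D)=\gamma$, then $\iota(D\sm C)=\gamma$;
\item[$(ii)$] if $\iota(D)\ge\gamma$ and $\iota(B\sm D)\le\gamma$, then
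$\iota(C\sm D)=\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The case $\iota(B)=\gamma$.} Consider those sets among $B$, $B\cap D$ and
$B\sm D$ $(D\in\D)$ that have index $\gamma$. None of them is $\gamma$-covered on
the countable set $T=S_\gamma(B)$. Choose an idle colour $j$ outside all the
corresponding sets $F$ of Lemma~\ref{support}. By Lemma~\ref{glue}, take
$C\subseteq B$ that agrees with $B\cap X^s_j$ up to $\|\cdot\|_s$-norm $0$, for
each $s\in T$.

Apply Lemma~\ref{support} with the patterns $X_j^s$ and $E_s\sm X^s_j$, after
deleting the idle colours from $H$. It shows that $C$ splits each of the sets
considered into two parts of index $\gamma$. This gives $\iota(C)=\gamma$ and
$(ii)$. It also gives $(i)$, since one of $D\cap B$ and $D\sm B$ has index
$\gamma$.

\smallskip
\emph{The case $\gamma_0=\iota(B)<\gamma$.} We first find a thin set
$T\subseteq S_{\gamma_0}(B)$ on which $B$ is not $\gamma_0$-covered. If
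$S_{\gamma_0}(B)$ is thin, it will do. Otherwise it has order type $\omega^2$.
For each of its elements $s$ choose a fair measure below $\|\cdot\|_s$ that is
positive on $B\cap E_s$, and let $F_m(s)$ be the finite sets given by
Lemma~\ref{walsh}(2). Choose $s_0<s_1<\cdots$ in $S_{\gamma_0}(B)$ so that
\[
s_n\notin T_j\quad\text{whenever }j\in F_k(s_k)\text{ and }k<n.
\]
This is possible because at each step we exclude only a thin set.

Let $H$ be a set of $m$ colours. If $n\ge m$ and $\|B\sm H^{s_n}\|_{s_n}=0$, then
some $j\in H$ satisfies $j\in F_n(s_n)$ and $s_n\in T_j$. By construction, a given
$j$ does so for at most one $n$. Hence $B$ is not $\gamma_0$-covered on
$T=\{s_n\mid n<\omega\}$.

Now take $F$ from Lemma~\ref{support} for $B$, $\gamma_0$ and $T$. We may assume
$\emptyset\in\D$. Each $D\in\D$ with $\iota(D)\ge\gamma$ belongs to
$I_{\gamma_0}$; let $H_D$ witness this. Choose a colour $j$ with $\gamma_j=\gamma$
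and $T_j=T$ that lies outside $F$ and outside all the $H_D$. Choose distinct idle
colours $j_0,j_1,\dots$ outside $F$. Enumerate $T$, and for its $t$-th element
$s$ put
\[
D_s=B\cap X^s_j\cap X^s_{j_0}\cap\dots\cap X^s_{j_t}.
\]
Then $\|D_s\|_s\le2^{-t}$. So Lemma~\ref{glue} gives $C'\subseteq B$ that agrees
with $D_s$ on each cell $s\in T$, and has $S_\gamma(C')\subseteq T$. The set
$\{j\}$ witnesses that $C'\in I_{\gamma'}$ for all $\gamma'<\gamma$.

Suppose that $D\in\D$ and $\iota(D)\ge\gamma$, and that some $H$ witnesses
$C'\sm D\in I_\gamma$. Let $K$ consist of the non-idle colours of $H\cup H_D$.
Then $K$ is $\gamma_0$-admissible. It contains no $j_t$, and it does not contain
$j$, because $H$ is $\gamma$-admissible. Moreover $\|D_s\sm K^s\|_s=0$ for all
$s\in T$. This contradicts Lemma~\ref{support}.

Thus $\iota(C')=\gamma$, and $\iota(C'\sm D)=\gamma$ for all such $D$. The first
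case, applied to $C'$ and $\D$, yields the required $C$.
\end{proof}

\section{The measure of a level}\label{level}

We keep the notation of Section~\ref{chain}.

\begin{thm}\label{measure}
There are an ordered $\Q$-vector space $G_\xi$ and a finitely additive map
$m_\xi:J\to G_\xi$ such that:
\begin{enumerate}
\item $m_\xi(D)=0$ for $D\in J^-$, and $m_\xi(D)>0$ for $D\in J\sm J^-$;
\item if $B\in J$ and $0\le a\le m_\xi(B)$, then $a=m_\xi(C)$ for some
$C\subseteq B$;
\item if $B\notin J$ and $a\in G_\xi$, then $m_\xi(C)>a$ for some $C\subseteq B$
in $J$.
\end{enumerate}
\end{thm}

\begin{proof}
If $J=J^-$, then $J=\Pow(L)$ by Proposition~\ref{cofinal}, and we take
$G_\xi=0$. So assume $J\ne J^-$. We work modulo $J^-$ throughout. Let $V$ be the
space of finitely valued functions $L\to\Q$ with support in $J$, modulo those
with support in $J^-$.

For $D\in J$ let $\iota(D)$ be the least index of a subset of $D$ that lies in
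$J^0$. This extends the previous definition, and it still sends unions to minima.
By Lemma~\ref{probes}, $\iota(D)=\infty$ only for $D\in J^-$. For $f\in V$ write
$\iota(f)=\iota(\supp f)$, and let $f^+,f^-$ be the positive and negative parts
of $f$. Put
\[
f\succ0\quad\Longleftrightarrow\quad\supp f^-\in J^0\ \text{ and }\
\iota(f^+)<\iota(f^-).
\]
Every nonzero $f\ge0$ satisfies $f\succ0$. If $f,g\succ0$ and
$\iota(f^+)\le\iota(g^+)$, then $f+g$ is positive on $\supp f^+\sm\supp g^-$,
which has index $\iota(f^+)$. Its negative part is supported in
$\supp f^-\cup\supp g^-$, which has larger index. So $f+g\succ0$, and $\succ$
makes $V$ a partially ordered vector space.

Call a linear map $m$ from a subspace of $V$ into an ordered $\Q$-vector space
\emph{positive} if $f\succ0$ implies $m(f)>0$. We write $m(D)$ for $m(1_D)$. If
$v$ is outside the domain of $m$, then setting $m(v)=a$ gives a positive
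extension, provided that for $f$ in the domain
\begin{equation}\label{cut}
f\prec v\ \Longrightarrow\ m(f)<a,\qquad\qquad f\succ v\ \Longrightarrow\ m(f)>a.
\end{equation}
Such an $a$ always exists in some extension of the target space.

We build a positive $m$ on $V$ in $\tau$ steps. After $t$ steps it is defined on
the span of a subring $\A$ of $J/J^-$ with $|\A|\le|t|+\aleph_0<\tau$. We keep
$\A$ closed so that each member has a subset of the same index in
$\A^0=\A\cap(J^0/J^-)$. Sets can always be added to $\A$, by extending $m$ one
vector at a time, and at limit steps we take unions.

There are at most $\tau$ pairs $(B,v)$ with $B\subseteq L$, $|B|\le\kappa_\xi$ and
$v\in V$. We list them so that each occurs cofinally often. At the step for
$(B,v)$, first enlarge $\A$ so that $m(v)$ is defined, and so that $B\in\A$ if
$B\in J$. Put $a=m(v)$. We then act in each of the following three situations,
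and otherwise do nothing. Below, $f$ ranges over the span of $\A$.

\smallskip
\emph{Situation 1: $B\in J^0$, $2a\le m(B)$, and $m(D)\le a$ for some nonzero
$D\in\A$.} We add a set $C\subseteq B$ with $m(C)=a$.

Let $\gamma$ be the least index of a nonzero $D\in\A^0$ such that $m(D)\le ka$
for some integer $k$. For all $E\in\A^0$ and all positive integers $k$, we then
have
\begin{equation}\label{orders}
\iota(E)<\gamma\ \Longrightarrow\ m(E)>ka,\qquad\qquad
\iota(E)>\gamma\ \Longrightarrow\ k\,m(E)<a.
\end{equation}
In particular $\iota(B)\le\gamma$. Take $C$ from Proposition~\ref{generic} with
$\D=\A^0$. By $(i)$, $C\notin\A$. We verify \eqref{cut} for $1_C$.

Let $f\prec1_C$. Then $\supp f^+\in J^0$. If $\iota(f^+)>\gamma$, then
$m(f)\le m(f^+)<a$ by \eqref{orders}. Suppose instead that
$\gamma'=\iota(f^+)\le\gamma$. The function $1_C-f$ is negative on
$\supp f^+\sm C$, which has index $\gamma'$; when $\gamma'=\gamma$ this is $(i)$.
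So its positive part has index $<\gamma'$. That part is supported in
$C\cup\supp f^-$, and hence $\iota(f^-)<\gamma'$. Thus $f\prec0$ and $m(f)<a$.

Let $f\succ1_C$. Put $D=\{f\ge1\}$ and $\gamma'=\iota(f^+)$. The function
$f-1_C$ is negative on $\supp f^-$ and on $C\sm D$. So these two sets lie in
$J^0$ and have index $>\gamma'$.

If $\gamma'<\gamma$, choose $E\subseteq\supp f^+$ in $\A^0$ of index $\gamma'$.
Then $f\succ q1_E$ for a small rational $q>0$, and $m(f)>a$ by \eqref{orders}.

If $\gamma'\ge\gamma$, then $\iota(D\cap B)\ge\gamma$ and $\iota(C\sm D)>\gamma$.
By $(ii)$, $\iota(B\sm D)>\gamma$. So $E=(B\sm D)\cup\supp f^-$ belongs to $\A^0$
and has index $>\gamma$. Since $f\ge1_B-k1_E$ for some $k$, \eqref{orders} gives
$m(f)>m(B)-a\ge a$.

\smallskip
\emph{Situation 2: $B\in J\sm J^0$, $2a\le m(B)$, and $m(D)<a$ for all
$D\subseteq B$ in $\A^0$.} Again we add a set $C\subseteq B$ with $m(C)=a$.

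Take a colouring of $B$ that is fair for $\nu_\xi$. By Lemma~\ref{walsh}(1), each
$D\subseteq B$ outside $J^0$ is split into two sets outside $J^0$ by all but
countably many $X_j$. So some $C=X_j$ splits in this way every $D\subseteq B$ in
$\A\sm\A^0$. In particular $C\notin\A$.

Let $f\prec1_C$. Then $\supp f^+\sm C\in J^0$, so $\supp f^+\in J^0$ by the
choice of $C$. Also $1_B-f\succ0$. Choose $E\in\A^0$ containing $\supp f^+$ and a
subset of $\supp(1_B-f)^+$ of the same index as that support. Then
$(1_B-f)1_E\succ0$, and so
\[
m(f)\le m(f1_E)<m(B\cap E)<a.
\]
The same argument applies with $B\sm C$ in place of $C$. If $f\succ1_C$, then
$1_B-f\prec1_{B\sm C}$, and therefore $m(f)>m(B)-a\ge a$. This verifies
\eqref{cut}.

\smallskip
\emph{Situation 3: $B\notin J$.} Take $C\subseteq B$ from
Proposition~\ref{cofinal} with $\D=\A\cup\{\emptyset\}$. No $f$ satisfies
$f\succ1_C$, because $C\sm\supp f\notin J^0$. So we can add $C$ and give it a
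value above all previous values.

\smallskip
At the end $m$ is defined on all of $V$. Let $O$ be the set of $g\in m[V]$ such
that $|g|<m(D)$ for every $D\in J\sm J^-$. By Lemma~\ref{probes} and
Proposition~\ref{generic}, every such $D$ contains two disjoint sets outside
$J^-$. Hence $O$ is a convex subspace. Let $G_\xi=m[V]/O$, and let $m_\xi$ be the
induced map. Then (1) is clear.

For (2), suppose $0<a<m_\xi(B)$, and let $a$ also denote a representative in
$m[V]$. Passing to complements in $B$ if necessary, we may assume that
$2a\le m(B)$. Since $a\notin O$, we have $m(D)\le a$ for some $D\in J\sm J^-$. If
$B\in J^0$, then Situation~1 applied to $B$ and $a$ at every sufficiently late
step devoted to them. This proves (2) for sets in $J^0$. Now let $B\notin J^0$.
If some $B'\subseteq B$ in $J^0$ has $m_\xi(B')\ge a$, apply the case just proved
to $B'$. Otherwise Situation~2 applied to $B$ and $a$.

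For (3), Lemma~\ref{basic}(4) shows that every $B\notin J$ has a subset outside
$J$ of size at most $\kappa_\xi$. Situation~3 gives a further subset whose value
exceeds any prescribed element of $m[V]$. Applied to a representative of an
element greater than $a$, this gives (3).
\end{proof}

\section{Numerosities with the subset property}\label{num}

\begin{proof}[Proof of the Main Theorem]
The group of finitely valued functions $L\to\Z$, modulo those of finite support,
is the group of continuous integer-valued functions on $\beta L\sm L$. By the
theorem of N\"obeling \cite{no} (see also \cite{be}), the continuous
integer-valued functions on a compact zero-dimensional space form a free abelian
group. So summation of finitely supported functions extends to a homomorphism on
all finitely valued functions. This gives a finitely additive map
$\varepsilon:\Pow(L)\to\Z$ with $\varepsilon(A)=|A|$ for finite $A$.

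Let $U_\xi$ and $U_{<\xi}$ be the spaces of finitely valued functions $L\to\Q$
with support in $J_\xi$ and in $J_{<\xi}$, respectively. Choose subspaces $W_\xi$
with $U_\xi=U_{<\xi}\oplus W_\xi$. Then the space of all finitely valued rational
functions is $U_{<0}\oplus\bigoplus_{\xi\le L+1}W_\xi$; let $\pi_\xi$ be its
projection onto $W_\xi$. Extend each $m_\xi$ linearly to $U_\xi$, and put
\[
G=\Z\oplus\bigoplus_{\xi\le L+1}G_\xi,\qquad
\nk(A)=\Big(\varepsilon(A),\ \big\langle m_\xi(\pi_\xi1_A)\mid\xi\le L+1\big\rangle\Big).
\]
The \emph{degree} of a nonzero element of $G$ is the position of its last nonzero
coordinate, with $\Z$ in position $-1$. Order $G$ by the sign of that coordinate.

The map $\nk$ is additive, and it counts finite sets. If
$A\in J_\xi\sm J_{<\xi}$, then $\nk(A)$ has degree $\xi$ and leading coordinate
$m_\xi(A)>0$. This proves (1).

For (2), we may assume that $A$ is infinite. Let $\xi$ be the successor of the
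order type of $A$. By Lemma~\ref{basic}(4), $A\in J_\xi$, and all members of
$J_\xi$ have cardinality at most $|A|$. So $B\notin J_\xi$, and $\nk(B)$ has
higher degree than $\nk(A)$.

For (3), let $0<g<\nk(B)$. We argue by induction on the smaller of the degrees of
$g$ and $\nk(B)-g$. Call it $\xi$. Passing to complements in $B$, we may assume
that $g$ has degree $\xi$. If $\xi=-1$, then $g$ is a positive integer, and $B$
has a subset with $g$ elements.

Otherwise let $a>0$ be the leading coordinate of $g$. If $B\in J_\xi$, then
$\nk(B)-g$ also has degree $\xi$, so $a<m_\xi(B)$. If $B\notin J_\xi$, then by
Theorem~\ref{measure}(3), $B$ has a subset in $J_\xi$ of measure greater than $a$.
In either case Theorem~\ref{measure}(2) gives $C\subseteq B$ in $J_\xi$ with
$m_\xi(C)=a$, such that neither $C$ nor $B\sm C$ is in $J_{<\xi}$.

The error $d=g-\nk(C)$ is zero or has degree less than $\xi$. If $d>0$, then
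$d<\nk(B\sm C)$, and by induction we can add to $C$ a subset of $B\sm C$ of
numerosity $d$. If $d<0$, then $-d<\nk(C)$, and we can remove from $C$ a subset of
numerosity $-d$.
\end{proof}

\begin{cor}
There is an equivalence relation $\approx$ on all subsets of
$\bigcup_{k\ge1}\R^k$ that satisfies \textup{\textsf{(E1)}} and
\textup{\textsf{(E2)}}, and such that equivalent sets have the same cardinality.
The equivalence classes, ordered by means of subsets, form a closed interval
$[0,e]$ in a discretely ordered abelian group, and disjoint unions correspond to
sums.
\end{cor}

\begin{proof}
Apply the Main Theorem to $L=\bigcup_k\R^k$, and put $A\approx B$ if
$\nk(A)=\nk(B)$. Additivity gives \textsf{(E1)}. The alternatives in
\textsf{(E2)} are mutually exclusive by (1), and one of them holds by (3). The
remaining assertions follow from (2) and (3), with $e=\nk(L)$.
\end{proof}

\section{Concluding remarks and open questions}\label{final}

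The quasi-numerosities of \cite[Section~5]{qsu} satisfy \textsf{(E1)} and
\textsf{(E2)} on all sets of tuples of natural numbers, and they are built from a
quasi-selective ultrafilter. Our numerosities exist also in models without
P-points. So the need for special ultrafilters in \cite{qsu} does not come from
these two axioms, even when they are imposed on all sets of reals together with
the weak Hume principle.

Two problems remain open here. The first is multiplication. The measures $m_\xi$
are constructed independently of one another, and we have imposed no relation
between $\nk(A\times B)$, $\nk(A)$ and $\nk(B)$. Can \textsf{(E3)} and
\textsf{(E4)} be added, in \zfc, for all point sets over the real line?

The second concerns sets larger than the continuum. The hypothesis $|L|\le\ck$
entered only through counting: a level has at most $2^{\theta_\xi}$ probes and at
most $\tau_\xi$ members. The subset property allows at most $2^{|B|}$ numerosities
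below that of $B$. So on a sufficiently large $L$ many different small sets must
share their size, and a recursion that treats them one at a time no longer
suffices. Does the Main Theorem hold in \zfc\ for every set $L$?

\end{document}
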